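# A transference principle for Ramsey numbers of degenerate graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved a transference principle for Ramsey numbers of bounded degree graphs and asked whether it extends to degenerate graphs. We prove that it holds, with the same factor $1+\xi$ and for any number of colours, for all $n$-vertex $d$-degenerate graphs whose maximum degree is at most a small constant times $n$. A linear degree bound is necessary. We also obtain almost spanning versions of the blow-up lemma and the bandwidth theorem for degenerate graphs.

## 1. Introduction

Let $r_q(G)$ be the $q$-colour Ramsey number of $G$. If $R$ is an edge-coloured graph, $R_c$ is its spanning subgraph of colour $c$. The *fibres* of a map are the preimages of single points.

For a graph $H$ with weights $w:V(H)\to[0,1]$, Lee's *stable Ramsey number* $\hat r_{q,\varepsilon}(H,w)$ is the least $k\ge1/\varepsilon$ with the following property. For every $q$-edge-coloured graph $R$ on $k$ vertices with minimum degree at least $(1-\varepsilon)k$, there is a homomorphism from $H$ to some $R_c$ whose fibres have weight at most $1$. (For $k<1/\varepsilon$ there is no such $R$.)

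### Previous results

The main theorem of [L1, Theorem 1.4] is the following. For all $\Delta,\varepsilon,\xi$ there are $\beta,n_0$ such that, if $G$ has $n\ge n_0$ vertices and maximum degree at most $\Delta$, and $f:G\to H$ is a homomorphism with fibres of size at most $\beta n$, then
$$r_2(G)\le(1+\xi)\,\hat r_{2,\varepsilon}(H,w)\,\beta n,\qquad\text{where } w(v)=\frac{|f^{-1}(v)|}{\beta n}.$$
Question 6.1 of [L1] asks whether this extends to degenerate graphs.

Lee [L3] later proved that $d$-degenerate graphs have linear Ramsey numbers. The best general bounds are now $2^{O(\Delta)}n$ for maximum degree $\Delta$, due to Draganić and Sudakov [DS], and $2^{O(d\chi(G))}n\le 2^{O(d^2)}n$ for degeneracy $d$, due to Chen and Lin [CL]. These proofs embed $G$ into an exponentially small part of the host, so they do not give transference.

Beyond bounded degree, the strongest blow-up lemmas I know of are these.

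* Böttcher, Kohayakawa, Taraz and Würfl [BKTW] treat the smaller class of arrangeable graphs. Their almost spanning version allows maximum degree $cn/\log n$. As noted in [L1], the arrangeable blow-up lemma gives a transference result when $H$ has bounded degree.
* Lee [L2] proves an almost spanning blow-up lemma and bandwidth theorem for degenerate graphs of bandwidth at most $n^{1-c}$. He suggests that, in the blow-up lemma, a linear bound on the maximum degree might replace the bandwidth condition.

### New results

Throughout, $d,q$ are positive integers and $\varepsilon,\xi,\delta\in(0,1)$.

**Theorem 1 (transference).** *For all $d,q,\varepsilon,\xi$ there is $\beta_0>0$ such that the following holds for every $0<\beta\le\beta_0$. Let $G$ be an $n$-vertex $d$-degenerate graph with $\Delta(G)\le\beta_0n$. Let $f$ be a homomorphism from $G$ to an arbitrary graph $H$ with fibres of size at most $\beta n$, and put $w(v)=|f^{-1}(v)|/(\beta n)$. Then*
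$$r_q(G)\le(1+\xi)\,\hat r_{q,\varepsilon}(H,w)\,\beta n .$$

Lee's theorem follows by taking $q=2$, $d=\Delta$ and $n_0=\Delta/\beta_0$. In Section 5 we show that the conclusion fails for $K_{2,n-2}$, and for $d\ge3$ even for some graphs with $\Delta(G)\le7\cdot2^{-d}n$. So Theorem 1 answers Lee's question, with a degree condition that is best possible up to the constant.

Theorem 1 is a consequence of a more general statement.

**Theorem 2 (reduction).** *For all $d,q,\varepsilon,\xi$ there is $\gamma>0$ such that the following holds for all integers $N,k\ge1/\gamma$. Let $\Gamma$ be a $q$-edge-coloured graph on $N$ vertices with minimum degree at least $\alpha N$. Then there is a $q$-edge-coloured graph $R$ on $k$ vertices, with minimum degree at least $(\alpha-\varepsilon)k$, such that for each colour $c$:*

*if $G$ is $d$-degenerate, $\Delta(G)\le\gamma N$, and $G$ has a homomorphism to $R_c$ with fibres of size at most $(1-\xi)N/k$, then $G\subseteq\Gamma_c$.*

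We also confirm the suggestion in [L2]. A pair $(U,U')$ is *$(\gamma,\delta)$-dense* if all subsets of $U$ and $U'$ of relative size at least $\gamma$ have edge density at least $\delta$ between them.

**Theorem 3 (blow-up lemma).** *For all $d,m,\delta,\xi$ there is $\gamma>0$ such that the following holds. Let $R$ be a graph on $[m]$. Let $V_1,\dots,V_m$ be disjoint $n$-sets in a graph $\Gamma$ such that $(V_i,V_{i'})$ is $(\gamma,\delta)$-dense for all $ii'\in E(R)$. Let $G$ be $d$-degenerate with $\Delta(G)\le\gamma n$, and let $f:G\to R$ be a homomorphism with fibres of size at most $(1-\xi)n$. Then $G$ has an embedding into $\Gamma$ that maps each $y$ into $V_{f(y)}$.*

The first corollary raises the bandwidth allowed in [L2] from $N^{1-c}$ to linear. The second is a bound whose constant does not depend on the degeneracy or on the maximum degree of $G$.

**Corollary 4.** *For all $d,r,\varepsilon,\xi$ there is $b>0$ such that every $N$-vertex graph with minimum degree at least $(1-1/r+\varepsilon)N$ contains every $d$-degenerate $r$-colourable graph with at most $(1-\xi)N$ vertices and bandwidth at most $bN$.*

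**Corollary 5.** *Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and $h\ge h_0(d,\Delta,q)$ vertices. If a $d$-degenerate graph $G$ has a homomorphism to $H$ with fibres of size at most $s$, then $r_q(G)\le4q\,r_q(K_{4\Delta})^2hs$. In particular, $r_2(G)\le2^{16\Delta+3}hs$.*

The proofs use compactness and give no explicit value for $\beta_0$ or $\gamma$.

### Method

Lee's proof uses a blow-up lemma whose regularity parameter is independent of the reduced graph. With prescribed clusters, such a lemma fails even for stars: every vertex of one cluster may entirely miss one of the many neighbouring clusters. Some vertices of $G$ must therefore be diverted, which may in turn force their neighbours to be diverted.

Our main new tool, a *ladder*, controls this cascade. It gives each cluster a sequence of fallback sets. The last fallback always works, and the proportion of vertices that need the $j$-th one decays exponentially in $j$. Section 2 constructs ladders in every graph limit, and Section 3 embeds graphs along them.

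## 2. Ladders

Let $(\Omega,\mu)$ be $[0,1]$ with Lebesgue measure, or a finite set with the uniform probability measure. A *kernel* is a symmetric Borel function $W:\Omega^2\to[0,1]$. Graphs are identified with their adjacency kernels. The *cut norm* is $\|U\|_\square=\sup_{S,T}|\int_{S\times T}U|$.

Fix $\delta,\eta\in(0,1)$. A point $x$ *sees* a set $Z$ if
$$\mu\{z\in Z:W(x,z)<\delta\}\le\eta\,\mu(Z).$$

**Definition.** Let $R$ be a graph on $[m]$. A *$(\delta,\eta)$-ladder of height $L$ for $W$ over $R$* consists of sets $Y_i,Z_i^0,\dots,Z_i^L$ of positive measure, for $i\in[m]$. The *cells* $V_i:=Z_i^0$ must be pairwise disjoint, with $Y_i\subseteq V_i$. The *depth* $\operatorname{dep}(x,i)$ is the least $j\in\{0,\dots,L+1\}$ such that $x$ sees all of $Z_i^j,\dots,Z_i^L$. We require the following for every $i$, every neighbour $i'$ of $i$, and every $0\le j\le L$.

* **(L1)** $\operatorname{dep}(x,i')\le\min(j+1,L)$ for every $x\in Z_i^j$.
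* **(L2)** $\operatorname{dep}(x,i')=0$ for every $x\in Y_i$, and for all but at most an $\eta$-fraction of $x\in Z_i^j$.
* **(L3)** The cells $V_h$ with $Z_h^j\cap Z_i^j\ne\emptyset$ have total measure less than $2^{j+1}\mu(Z_i^j)$.
* **(L4)** $\displaystyle\int_{Y_1\times\dots\times Y_m}\prod_{hh'\in E(R)}W(y_h,y_{h'})>0$.

**Lemma 6.** *Let $W_1,\dots,W_q$ be kernels on $[0,1]$, let $\delta,\eta,\theta\in(0,1)$, and put $E=\{(x,y):\max_cW_c(x,y)\ge\delta\}$. There are sets $V_1,\dots,V_m$ partitioning $[0,1]$ up to a null set, and a $q$-edge-coloured graph $R$ on $[m]$, such that:*

1. *each $W_c$ has a $(\delta,\eta)$-ladder over $R_c$ with cells $V_1,\dots,V_m$;*
2. *the sets $V_i\times V_{i'}$ with $i,i'$ adjacent in $R$ cover all of $E$ except for measure at most $\theta$.*

*Proof.* Put $\tau=\theta\eta^2/16$.

**Step 1: a coarse partition.** Assign to $(x,y)$ the least $c$ with $W_c(x,y)\ge\delta$, or no colour if there is none. Approximate this symmetric function in measure by a step function. We obtain a partition $\mathcal A$ of $[0,1]$ into finitely many intervals, and a colouring of some unordered pairs of distinct intervals, such that the following symmetric set $D$ has measure at most $\tau^2$. A point $(x,y)\in A\times B$ belongs to $D$ if either

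* $AB$ has colour $c$ and $W_c(x,y)<\delta$, or
* $AB$ is uncoloured (possibly $A=B$) and $(x,y)\in E$.

In this proof, "$x$ sees $Z$" means $\mu\{z\in Z:(x,z)\in D\}\le\eta\mu(Z)$. If $x\in A$, $Z\subseteq B$ and $AB$ has colour $c$, this agrees with the definition for $W_c$.

**Step 2: the last fallback sets.** These are representative subsets, in the spirit of [AFKS]. Choose independent uniform points $a_A\in A$ for $A\in\mathcal A$. Call a coloured pair $AB$ *good* if $(a_A,a_B)\notin D$ and $D$ has density at most $\tau$ in each of $\{a_A\}\times B$, $A\times\{a_B\}$ and $A\times B$.

By Markov's inequality, the coloured rectangles that are not good have expected total measure at most $\tau^2+3\tau\le4\tau$. There are finitely many possible families of good pairs. Fix one for which this measure is at most $4\tau$ and which arises from a set $\mathcal K\subseteq\prod_A A$ of outcomes of positive measure.

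By the Lebesgue density theorem, $\mathcal K$ has density at least $1-\eta/4$ in some box $\prod_AA'$ with $A'\subseteq A$. Let $A^*$ be the set of $x\in A'$ for which the section of $\mathcal K$ at $a_A=x$ has density at least $1-\eta/2$ in the corresponding section of the box. Then $\mu(A^*)\ge\mu(A')/2$.

If $AB$ is good and $x\in A^*$, then $(x,y)\in D$ for at most an $\eta/2$-fraction of $y\in B'$. Also $a_A=x$ for some outcome in $\mathcal K$. Hence
$$\text{for } AB \text{ good and } x\in A^*:\quad x\text{ sees }B^*,\ \text{ and }D\text{ has density at most }\tau\text{ in }\{x\}\times B.\tag{1}$$

**Step 3: the other sets.** Choose $L\ge1$ with $2^L\mu(A^*)\ge\mu(A)$ for all $A$. Put $\mathcal P_L=\{A^*:A\in\mathcal A\}$. Form a partition $\mathcal P_{L-1}$ of $[0,1]$ by splitting each $A\in\mathcal A$ according to which members of $\mathcal P_L$ a point sees. For $j=L-2,\dots,0$, form $\mathcal P_j$ by splitting each member of $\mathcal P_{j+1}$ according to which members of $\mathcal P_{j+1}$ a point sees. Then, for $j<L$,
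$$\text{points in the same member of }\mathcal P_j\text{ see the same members of }\mathcal P_{j+1},\dots,\mathcal P_L.\tag{2}$$

Let $V_1,\dots,V_m$ be the non-null members of $\mathcal P_0$. For $j<L$, let $Z_i^j$ be the member of $\mathcal P_j$ containing $V_i$. If $V_i\subseteq A$, let $Z_i^L=A^*$. The total measure in (L3) is $\mu(Z_i^j)$ for $j<L$ and $\mu(A)$ for $j=L$, so (L3) holds.

**Step 4: the graph.** We use Doob's maximal inequality in the following form. For any measurable set $S$, the members of $\mathcal P_0,\dots,\mathcal P_{L-1}$ in which $S$ has density greater than $\eta$ have a union of measure at most $\mu(S)/\eta$. This holds because the maximal such members are disjoint. Crucially, the bound does not depend on $L$.

Fix a good pair $AB$, and let
$$F=\bigcup_{V_{i'}\subseteq B}\{x\in A:\operatorname{dep}(x,i')>0\}\times V_{i'}.$$
If $x\in A$ sees $B^*$, the maximal inequality shows that the density of $F$ in $\{x\}\times B$ is at most $1/\eta$ times that of $D$. By (1) and symmetry, $D$ has density at most $\tau$ in $A\times B^*$. So at most a $\tau/\eta$-fraction of $x\in A$ fail to see $B^*$. It follows that $F$ has density at most $2\tau/\eta$ in $A\times B$. By (1), it has density at most $\tau/\eta$ in $A^*\times B$.

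For $V_i\subseteq A$ and $V_{i'}\subseteq B$, call $(i,i')$ *sound* if $\{x:\operatorname{dep}(x,i')>0\}$ has density at most $\eta$ in each of $Z_i^0,\dots,Z_i^L$. Apply the maximal inequality for each $i'$ to handle $j<L$, and Markov's inequality to handle $j=L$. This shows that the rectangles $V_i\times V_{i'}$ of unsound pairs cover at most a $3\tau/\eta^2$-fraction of $A\times B$.

Choose independent uniform points $y_i\in V_i$. For $V_i\subseteq A$ and $V_{i'}\subseteq B$, join $i$ and $i'$ in the colour of $AB$ if

* $AB$ is good, and both $(i,i')$ and $(i',i)$ are sound;
* $(y_i,y_{i'})\notin D$ and $\operatorname{dep}(y_i,i')=\operatorname{dep}(y_{i'},i)=0$.

The expected uncovered fraction of each good rectangle is at most $6\tau/\eta^2+\tau+4\tau/\eta\le11\tau/\eta^2$. Fix a graph $R$ that occurs with positive probability and leaves at most measure $11\tau/\eta^2$ of the good rectangles uncovered. The uncovered part of $E$ then has measure at most $\tau^2+4\tau+11\tau/\eta^2\le\theta$.

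Put $Y_i=\{x\in V_i:\operatorname{dep}(x,i')=0\text{ for all neighbours }i'\text{ of }i\text{ in }R\}$. The tuples $(y_i)$ that produce $R$ form a subset of $\prod_iY_i$ of positive measure, and they satisfy $W_c(y_i,y_{i'})\ge\delta$ on every edge of $R_c$. This gives (L4). Soundness gives (L2).

For $j=L$, (L1) follows from (1). For $j<L$, soundness provides a point $x\in Z_i^j$ with $\operatorname{dep}(x,i')=0$, and then (2) gives (L1). ∎

## 3. Embedding along a ladder

Put
$$a=4d,\qquad \eta_0(d,\delta,\xi)=2^{-14}\delta^{2a}\xi^2/a.$$

**Proposition 7.** *Fix $d,\delta,\xi,L$, a graph $R$ on $[m]$, and $0<\eta\le\eta_0(d,\delta,\xi)$. Suppose that along a sequence with $N\to\infty$ we are given:*

* *a graph $\Gamma$ and a kernel $W$ on an $N$-set $V$, with $\|\Gamma-W\|_\square=o(1)$;*
* *a $(\delta,\eta)$-ladder of height $L$ for $W$ over $R$, whose sets have size $\Omega(N)$ and whose integral in (L4) is $\Omega(1)$;*
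* *a $d$-degenerate graph $G$ with $\Delta(G)=o(N)$, and a homomorphism $f:G\to R$ with $|f^{-1}(i)|\le(1-\xi)|V_i|$ for all $i$.*

*Then for large $N$ there is an embedding $\varphi$ of $G$ into $\Gamma$ with $\varphi(y)\in\bigcup_jZ^j_{f(y)}$ for all $y$.*

Constants in this section may depend on the sequence but not on $N$. Note that $|V(G)|\le N$. We write $N_\Gamma(Q)$ for the common neighbourhood of a tuple $Q$, which is $V$ if $Q$ is empty.

The embedding is random and has two phases. Phase 1 embeds a small, adaptively chosen set that includes all vertices of large degree. Phase 2 embeds the rest along the ladder.

### 3.1 Ordering $G$

We use the layers of [L3]. Let $U_0=V(G)$, and let $U_{\ell+1}$ consist of the vertices of $U_\ell$ with more than $4d$ neighbours in $U_\ell$. Degeneracy gives $|U_{\ell+1}|\le|U_\ell|/2$. List the layers $U_\ell\setminus U_{\ell+1}$ by decreasing $\ell$, and order each layer by the colours of a proper $(d+1)$-colouring of $G$.

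The earlier neighbours of $y$ are its *parents*. They form a set $P(y)$ of size at most $a$. The *ancestors* of $y$ are $y$ itself and all vertices reached from it by repeatedly passing to a parent. A set is *closed* if it contains all ancestors of its members.

**(O)** *For each constant $\kappa>0$ there are constants $M,\Delta_0$ and a closed set $S_0$ with $|S_0|\le\kappa N/2$, such that every vertex outside $S_0$ has degree at most $\Delta_0$ and at most $M$ ancestors outside $S_0$.*

To see this, fix $\ell$ with $2^{-\ell}\le\kappa/4$. The set $U_\ell$ is closed. A sequence of successive parents outside $U_\ell$ has at most $\ell(d+1)$ vertices. So each vertex has at most $M=(a+1)^{\ell(d+1)}$ ancestors outside $U_\ell$. Put $\Delta_0=8dM/\kappa$. Let $S_0$ consist of $U_\ell$ and all ancestors of the at most $2dN/\Delta_0$ vertices of degree greater than $\Delta_0$.

### 3.2 Reserves and safe vertices

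As in [BKTW], we set some host vertices aside. Independently give each vertex of $V$ the label $j\in\{0,\dots,L\}$ with probability $\xi2^{-j-2}$, and otherwise no label. The *reserve* $T_i^j$ is the set of vertices of $Z_i^j$ with label $j$. The *main part* $T_i$ is the set of unlabelled vertices of $V_i$. By Chernoff's inequality we can fix a labelling such that:

* **(R1)** $|T_i|\ge(1-2\xi/3)|V_i|$ and $|T_i^j|\ge\xi2^{-j-3}|Z_i^j|$.
* **(R2)** If $x$ sees $Z_i^j$, then $W(x,z)<\delta$ for at most $2\eta|T_i^j|$ vertices $z\in T_i^j$.
* **(R3)** If $ii'\in E(R)$, then $\operatorname{dep}(x,i')>0$ for at most $2\eta|T_i^j|$ vertices $x\in T_i^j$.

Write $\langle g,h\rangle=N^{-1}\sum_zg(z)h(z)$. For $Q=(x_1,\dots,x_b)\in V^b$ with $0\le b\le a$, put
$$g_Q(z)=\prod_{s=1}^b\Gamma(x_s,z)-\prod_{s=1}^bW(x_s,z).$$
For every $h:V\to[-1,1]$, a uniformly random $Q\in V^b$ satisfies
$$\mathbb E\,|\langle g_Q,h\rangle|\le4a\|\Gamma-W\|_\square=o(1).\tag{3}$$
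Indeed, write $g_Q$ as a telescoping sum of $b$ terms. In the term containing $(\Gamma-W)(x_s,z)$, condition on the other coordinates of $Q$. What remains is an average of $u(x_s)(\Gamma-W)(x_s,z)v(z)$ with $|u|,|v|\le1$, which is at most $4\|\Gamma-W\|_\square$.

Call $Q$ *atypical* if $|\langle g_Q,1_T\rangle|>\zeta$ for some reserve $T$. By (3), we can let $\zeta=\zeta(N)\in(0,1)$ tend to $0$ so slowly that, for each $b\le a$, at most a $\zeta^{a+1}$-fraction of $V^b$ is atypical.

We now use the look-ahead device of Conlon [C] and Fox and Sudakov [FS]. Let $\varphi$ be a partial map from $V(G)$ to $V$, and suppose that $y$ has $u$ unembedded parents. Call $y$ *safe* if, when these parents are mapped independently and uniformly into $V$, the tuple $\varphi(P(y))$ is atypical with probability at most $\zeta^{u+1}$. The definition and Markov's inequality give the following facts.

* **(S1)** A vertex with no embedded parent is safe. If its set of embedded parents is $J\neq\emptyset$, at most a $\zeta$-fraction of the maps $J\to V$ make it unsafe.
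* **(S2)** If $y$ is safe and $x$ is an unembedded parent of $y$, at most $\zeta N$ choices of $\varphi(x)$ make $y$ unsafe.
* **(S3)** If $y$ is safe and all its parents are embedded, then $\varphi(P(y))$ is typical.

### 3.3 Host sets for Phase 1

We use a simultaneous form of dependent random choice. The same counting appears, for cliques, in [CL, Lemma 2.1]; see also [DS].

Put $t=16a$. A *frame* is a tuple $(\mathbf y_1,\dots,\mathbf y_m)\in\prod_iY_i^t$ such that all entries of $\mathbf y_i$ are adjacent in $\Gamma$ to all entries of $\mathbf y_{i'}$ whenever $ii'\in E(R)$. Replacing $W$ by $\Gamma$ in (L4), one edge at a time, changes the integral by $o(1)$. So the new integral is some $\pi=\Omega(1)$. Applying Jensen's inequality once for each $i$ shows that there are at least $\pi^{t^m}N^{tm}$ frames.

Choose a frame uniformly at random. Let $X_i$ be the set of vertices of $Y_i$ adjacent to all entries of $\mathbf y_{i'}$ for all neighbours $i'$ of $i$. Put
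$$\rho_i(Q)=|X_i\cap N_\Gamma(Q)|/N.$$

Let $0\le b\le a$, and let $i_1,\dots,i_b$ be neighbours of $i$, not necessarily distinct. Fix $Q\in V^b$ and all $\mathbf y_h$ with $h\ne i$. This determines $X_i$ and $\rho_i(Q)$. If $\mathbf y_i$ completes a frame for which $Q\in X_{i_1}\times\dots\times X_{i_b}$, then every entry of $\mathbf y_i$ lies in $X_i\cap N_\Gamma(Q)$. So there are at most $(\rho_i(Q)N)^t$ such choices of $\mathbf y_i$.

Hence the sum in (4) below has expectation $O(N^b)$. There are boundedly many such sums, so we can fix a frame for which all of them satisfy
$$\sum_{Q\in X_{i_1}\times\dots\times X_{i_b}}\rho_i(Q)^{-t}=O(N^b).\tag{4}$$

Call the pairs $(i,Q)$ occurring in (4) *admissible*. The case $b=0$ gives $|X_i|=\Omega(N)$. Every admissible pair has $\rho_i(Q)=\Omega(N^{-1/16})$. Its *class* is the integer $s\ge1$ with $2^{-s}<\rho_i(Q)\le2^{1-s}$.

Partition $V$ into sets $C_1,C_2,\dots$ by putting each vertex independently into $C_s$ with probability $2^{-s}$. Every class $s$ that occurs has $4^{-s}N=\Omega(N^{7/8})$. By Chernoff's inequality we can therefore fix the partition so that
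$$|X_i\cap N_\Gamma(Q)\cap C_s|\ge4^{-s}N/2\quad\text{for every admissible }(i,Q)\text{ of class }s.\tag{5}$$

### 3.4 Phase 1

Let $\kappa>0$ be a constant chosen below, and take $S_0,M,\Delta_0$ from (O).

To *place* a vertex $y$ whose parents are embedded, put $i=f(y)$ and $Q=\varphi(P(y))$, and let $s$ be the class of $(i,Q)$. Abort if $X_i\cap N_\Gamma(Q)\cap C_s$ has fewer than $4^{-s-1}N$ unused vertices, or if embedding $y$ would bring the number of embedded vertices above $\kappa N$. Otherwise choose $\varphi(y)$ uniformly among these unused vertices, and put $\lambda_y=4^{s+1}$. Vertices not embedded in Phase 1 have $\lambda_y=0$.

Phase 1 first places $S_0$ in order. Then, while some unembedded vertex is unsafe, it takes the first such vertex and places all its unembedded ancestors in order. We call each such step a *round*.

The next claim adapts Lee's change-of-measure argument [L3] to this adaptive order. For $J\subseteq V(G)$, let $1_J$ indicate that all of $J$ is embedded in Phase 1. For a function $g\ge0$ on $\prod_{x\in J}X_{f(x)}$, let $\|g\|$ be its root mean square.

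**Claim.** *There is a constant $K$, independent of $\kappa$, such that $\mathbb E\lambda_y^{4a}\le K$ for all $y$, and*
$$\mathbb E\big[g(\varphi|_J)\,1_J\big]\le K^{1/2}\|g\|\qquad\text{whenever }|J|\le2a.\tag{6}$$

*Proof.* Sample in advance independent uniform vertices $u_x\in X_{f(x)}$ for $x\in V(G)$. For $I\subseteq V(G)$, let $\mathbb E_I$ refer to the following modified process. It follows the same rules, including the abort tests, but sets $\varphi(x)=u_x$ whenever it embeds a vertex $x\in I$. The resulting map need not be an embedding, but all pairs $(i,Q)$ encountered are still admissible. The true process is the case $I=\emptyset$.

Put $\Lambda=\max(1,\max_{I,y}\mathbb E_I\lambda_y^{4a})$, which is finite for each $N$. Consider a complete run of the process for $I$ that embeds all of $J$. Its probability is at most $\prod_{x\in J\setminus I}\lambda_x$ times its probability in the process for $I\cup J$. This is because each $x\in J\setminus I$ has at least $N/\lambda_x$ choices in the first process and at most $N$ in the second, while all other steps have equal probabilities.

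By the Cauchy–Schwarz and Hölder inequalities,
$$\begin{aligned}\mathbb E_I\big[g(\varphi|_J)1_J\big]&\le\mathbb E_{I\cup J}\Big[g(u|_J)\prod_{x\in J\setminus I}\lambda_x\Big]\\&\le\|g\|\prod_{x\in J\setminus I}\big(\mathbb E_{I\cup J}\lambda_x^{4a}\big)^{1/(4a)}\le\|g\|\,\Lambda^{1/2}.\end{aligned}$$

Now take $J=P(y)$ and $g=(16\rho_{f(y)}^{-2})^{4a}$. Then $\lambda_y^{4a}\le g(\varphi|_J)1_J$. By (4), $\|g\|\le C$ for a constant $C\ge1$ independent of $\kappa$. Thus $\Lambda\le C\Lambda^{1/2}$, and $K=C^2$ works. ∎

Choose $\kappa\le1/(4K)$ so small that $\kappa N\le\delta^a|T|/16$ for every reserve $T$.

Suppose that Phase 1 aborts for lack of unused vertices in class $s$. By (5), at least $4^{-s-1}N$ vertices have been embedded into $C_s$, and each has $\lambda_y=4^{s+1}$. This requires $4^{-s-1}\le\kappa$. Since $\mathbb P(\lambda_y=4^{s+1})\le K4^{-2(s+1)}$, Markov's inequality bounds the probability of this event by $K4^{-s-1}$. The sum over the relevant $s$ is at most $2K\kappa\le1/2$.

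Suppose instead that it aborts because of the bound $\kappa N$. Then at least $\kappa N/(2M)$ rounds were started, each by a different unsafe vertex. By (S1) and (6), applied to each subset of $P(y)$, a given $y$ is ever unsafe with probability $O(\zeta^{1/2})$. So this kind of abort has probability $o(1)$.

Thus Phase 1 succeeds with probability at least $1/2-o(1)$. It then embeds $G[S]$ for a closed set $S\supseteq S_0$ with $|S|\le\kappa N$. Each $x\in S$ is mapped into $Y_{f(x)}$, and all unembedded vertices are safe.

### 3.5 Phase 2

If Phase 1 succeeds, embed the remaining vertices in order. When we reach $y$, put $i=f(y)$ and
$$j(y)=\max_{x\in P(y)}\operatorname{dep}(\varphi(x),i),$$
with $j(y)=0$ if $y$ has no parents. Each vertex $x$ of this phase will be mapped into $Z_{f(x)}^{j(x)}$. So (L1) and (L2) give $j(y)\le L$, and the images of all parents of $y$ see $Z_i^{j(y)}$.

Call $z$ *available* if it is unused, lies in $N_\Gamma(\varphi(P(y)))$, and the choice $\varphi(y)=z$ keeps all unembedded vertices safe. By (S2), the last condition excludes at most $\Delta_0\zeta N=o(N)$ vertices. Use the first applicable rule.

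1. If $j(y)=0$ and $T_i$ has at least $\delta^a\xi|V_i|/8$ available vertices, choose $\varphi(y)$ uniformly among them.
2. If $T=T_i^{j(y)}$ has at least $\delta^a|T|/8$ available vertices, choose $\varphi(y)$ uniformly among them.
3. Otherwise abort.

Conditionally on the past, the rules, (L2) and (R3) give:

* **(P1)** Each particular image of $y$ has probability $O(1/N)$.
* **(P2)** For each neighbour $i'$ of $i$, the probability that $y$ is embedded with $\operatorname{dep}(\varphi(y),i')>0$ is at most $p:=16\eta/(\delta^a\xi)$.

By (R2) and (S3), the reserve $T=T_i^{j(y)}$ satisfies
$$|T\cap N_\Gamma(\varphi(P(y)))|\ge\delta^a(1-2a\eta)|T|-\zeta N\ge\delta^a|T|/2.$$
Phase 1 used at most $\delta^a|T|/16$ vertices. So Phase 2 can abort only if it has itself used at least $\delta^a|T|/4$ vertices of some reserve $T$. Call such a reserve *crowded*. There are boundedly many reserves, so it suffices to show that each becomes crowded with probability $o(1)$.

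**The reserves $T_i^j$ with $j\ge1$.** Condition on a successful Phase 1. A *chain* is a sequence $y_0,\dots,y_j$ of vertices outside $S$ such that $Z^j_{f(y_0)}\cap Z_i^j\ne\emptyset$ and $y_s$ is a parent of $y_{s-1}$ for $1\le s\le j$. It is *active* if, for each $s\ge1$, the vertex $y_s$ gets embedded with $\operatorname{dep}(\varphi(y_s),f(y_{s-1}))>0$.

If $j(y)\ge1$, then some parent $x$ of $y$ has $\operatorname{dep}(\varphi(x),f(y))=j(y)$. By (L2) we have $x\notin S$, and by (L1) we have $j(x)\ge j(y)-1$. A vertex $y$ that Phase 2 maps into $T_i^j$ has $j(y)=j$, because its image has label $j$. Hence each such vertex starts an active chain.

By (L3) there are at most $2^{j+1}a^j|Z_i^j|$ chains. Each meets $O(1)$ others, since degrees outside $S$ are at most $\Delta_0$. By (P2), any $h$ vertex-disjoint chains are all active with probability at most $p^{jh}$.

Let $\Xi$ be the number of active chains, and put $\nu=2(2ap)^j|Z_i^j|=\Theta(N)$. For every fixed $h$,
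$$\mathbb E\,\Xi^h\le\nu^h+O(N^{h-1}),\qquad\text{so}\qquad\mathbb P(\Xi\ge2\nu)\le2^{-h}+o(1).$$
As $h$ is arbitrary, this probability is $o(1)$. The bound $\eta\le\eta_0$ gives $4ap\le2^{-8}\delta^a\xi$. Therefore, by (R1),
$$2\nu=4(4ap)^j2^{-j}|Z_i^j|\le2^{-6-j}\delta^a\xi|Z_i^j|\le\delta^a|T_i^j|/8.$$
So $T_i^j$ becomes crowded with probability $o(1)$.

**The reserves $T_i^0$.** Here we average over both phases. Let $B$ be the set of vertices that Phase 2 maps into $T_i^0$. They all have $f(y)=i$ and $j(y)=0$. Let $F$ be the set of vertices of $T_i$ that are unused when the process stops. Only vertices of $f^{-1}(i)$ are ever mapped into $T_i$, so $|F|\ge\xi|V_i|/3$ by (R1).

Put $g_y=g_{\varphi(P(y))}$ if $y$ is embedded in Phase 2, and $g_y=0$ otherwise. For $y\in B$, the images of all its parents see $V_i$. Hence
$$\sum_{z\in F}\prod_{x\in P(y)}W(\varphi(x),z)\ge\delta^a(\xi/3-a\eta)|V_i|\ge\delta^a\xi|V_i|/4.$$
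On the other hand, rule 1 did not apply to $y$, so
$$|F\cap N_\Gamma(\varphi(P(y)))|\le\delta^a\xi|V_i|/8+o(N).$$
Thus $\langle g_y,1_F\rangle\le-c$ for a constant $c>0$. Summing over $y\in B$ and applying Cauchy–Schwarz gives
$$c^2|B|^2\le\Big\langle\sum_{y\in B}g_y,\sum_{y\in B}g_y\Big\rangle\le\sum_{y,y'\in V(G)}|\langle g_y,g_{y'}\rangle|.\tag{7}$$

At most $a\Delta(G)N=o(N^2)$ pairs $(y,y')$ have a common parent, and each contributes at most $1$ to (7). This is our only use of the bound on $\Delta(G)$.

For any other pair put $J=P(y)\cup P(y')$. By (3), the function $\psi(Q,Q')=|\langle g_Q,g_{Q'}\rangle|\in[0,1]$ has mean $o(1)$ on $V^J$. For $J'\subseteq J$, let $\psi_{J'}$ be its average over the coordinates outside $J'$. Since every $X_h$ has size $\Omega(N)$, we have $\|\psi_{J'}\|=o(1)$.

Given a successful Phase 1, (P1) bounds the conditional expectation of $|\langle g_y,g_{y'}\rangle|$ by $O(1)\,\psi_{J\cap S}(\varphi|_{J\cap S})$. By (6),
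$$\mathbb E|\langle g_y,g_{y'}\rangle|\le O(1)\sum_{J'\subseteq J}\mathbb E\big[\psi_{J'}(\varphi|_{J'})1_{J'}\big]=o(1),$$
uniformly in $y,y'$. Now (7) gives $\mathbb E|B|^2=o(N^2)$. So $T_i^0$ becomes crowded with probability $o(1)$.

Both phases therefore succeed with probability at least $1/2-o(1)$. Every vertex is then mapped to a previously unused common neighbour of the images of its parents, so $\varphi$ is an embedding. This proves Proposition 7. ∎

## 4. Proof of Theorem 2

We use the compactness theorem of Lovász and Szegedy [LS] in its standard coloured form. Represent the vertices of an $N$-vertex graph by consecutive intervals of length $1/N$. Then every sequence of $q$-edge-coloured graphs with $N\to\infty$ has a subsequence in which, for suitable orderings of the vertices, each colour class converges in cut norm to a kernel on $[0,1]$. (The proof in [LS], by nested weak regular partitions and martingale convergence, is applied to all colours at once.)

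Suppose that Theorem 2 fails for some $d,q,\varepsilon,\xi$. Take counterexamples $(\Gamma,k,\alpha)$ with $\gamma\to0$, so that $N,k\to\infty$. We have $\alpha>\varepsilon$, since otherwise an edgeless $R$ works. Pass to a subsequence with $\alpha\to\alpha_\infty$ and $\Gamma_c\to W_c$ in cut norm for every $c$.

In the limit, $\sum_cW_c\le1$ almost everywhere, and $\int\sum_cW_c(x,y)\,dy\ge\alpha_\infty$ for almost every $x$. Put $\delta=\varepsilon/(4q)$. Then almost every section of $E=\{\max_cW_c\ge\delta\}$ has measure at least $\alpha_\infty-\varepsilon/4$.

**The graph $R$.** Put $\sigma=\min(\varepsilon,\xi)/4$. Apply Lemma 6 with $\theta=\sigma^2$ and $\eta=\eta_0(d,\delta,\xi/2)/2$. This gives cells $V_1,\dots,V_m$, a coloured graph $R^0$, and ladders, none of which depend on $N$.

Discard $i$ if the uncovered part of $E$ in $V_i\times[0,1]$ has measure greater than $\sigma\mu(V_i)$. The remaining cells have total measure $u\ge1-\sigma$. For each remaining $i$, the cells of its remaining neighbours have total measure at least
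$$\alpha_\infty-\varepsilon/4-2\sigma\ge\alpha_\infty-3\varepsilon/4.$$

Form $R$ by blowing up each remaining $i$ to an independent set of $k_i=\mu(V_i)k/u+O(1)$ vertices, with $\sum k_i=k$, keeping the edge colours. Far enough along the sequence, $R$ has minimum degree at least $(\alpha-\varepsilon)k$.

Since $\Gamma$ is a counterexample, there are a colour $c$ and a $d$-degenerate graph $G\not\subseteq\Gamma_c$ with $\Delta(G)=o(N)$ that has a homomorphism to $R_c$ with fibres of size at most $(1-\xi)N/k$. Pass to a subsequence on which $c$ is constant. Projecting to $R^0$ gives a homomorphism $f:G\to R_c^0$ with
$$|f^{-1}(i)|\le\Big(\frac{1-\xi}{1-\sigma}+o(1)\Big)\mu(V_i)N\le(1-3\xi/4+o(1))\mu(V_i)N.\tag{8}$$

**A finite ladder.** For each vertex $v$ of $\Gamma$, choose independently a uniform point $p_v$ in its interval. Put $W'(v,v')=W_c(p_v,p_{v'})$ for $v\ne v'$, and $W'(v,v)=0$. For $Z\subseteq[0,1]$, put $Z'=\{v:p_v\in Z\}$. With probability $1-o(1)$, the following hold for the ladder of colour $c$.

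* $\|\Gamma_c-W'\|_\square=o(1)$. Indeed, $\mathbb E\|W'-W_c\|_1\to0$. This is clear for continuous kernels. It follows in general by $L^1$-approximation, since sampling does not increase the expected $L^1$ norm.
* $|Z'|=\mu(Z)N+o(N)$ for every set $Z$ of the ladder and each of the finitely many exceptional sets in (L2).
* Uniformly over vertices $v$ and sets $Z$ of the ladder,
$$|\{v'\in Z':W'(v,v')<\delta\}|=\mu\{z\in Z:W_c(p_v,z)<\delta\}\,N+o(N).$$
This follows from Hoeffding's inequality conditional on $p_v$, and a union bound.
* The integral in (L4) for $W'$ and the sets $Y_i'$ tends to the original integral. Its expectation does so, and its variance is $O(1/N)$.

Fix such points. If $p_v$ sees $Z$ with parameter $\eta$, then $v$ sees $Z'$ with parameter $2\eta$. So depths do not increase, and (L1) and (L2) hold with $2\eta$. Condition (L3) persists because it is strict and sampling creates no new intersections.

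The primed sets therefore form a $(\delta,2\eta)$-ladder for $W'$ over $R^0_c$, with sets of size $\Omega(N)$ and integral $\Omega(1)$. By (8), $|f^{-1}(i)|\le(1-\xi/2)|V_i'|$ for large $N$. Proposition 7 gives $G\subseteq\Gamma_c$, a contradiction. ∎

## 5. Consequences and sharpness

**Proof of Theorem 1.** Take $\gamma$ from Theorem 2 for $d,q,\varepsilon/2,\xi/4$, and put $\beta_0=\min(\gamma,\varepsilon/2,\xi/2)$. We may assume that $k=\hat r_{q,\varepsilon}(H,w)$ is finite. Then $k\ge w(V(H))=1/\beta$. Also $n\ge1/\beta$, since some fibre is nonempty.

Put $N=\lfloor(1+\xi)k\beta n\rfloor$. Then $N\ge(1+\xi/2)k\beta n\ge n$, and so $\beta n\le(1-\xi/4)N/k$.

Given a $q$-colouring of $K_N$, apply Theorem 2 with $\alpha=1-\varepsilon/2$. The resulting graph $R$ has minimum degree at least $(1-\varepsilon)k$. So there is a homomorphism $g:H\to R_c$, for some $c$, whose fibres have weight at most $1$. The fibres of $g\circ f$ have size at most $\beta n$, and $\Delta(G)\le\gamma N$. Hence $G$ appears in colour $c$. ∎

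**Proof of Theorem 3.** Suppose there are counterexamples with $\gamma\to0$. Each such $G$ has an edge, so $n\ge1/\gamma\to\infty$. We may assume that $R$ is fixed and $V(\Gamma)=\bigcup V_i$.

The weak regularity lemma [FK] gives an equitable refinement of $V_1,\dots,V_m$ whose kernel $W$ of edge densities is within any prescribed cut distance of $\Gamma$. The number of parts is bounded in terms of $m$ and that distance. Let the distance tend to $0$ so slowly that all parts have size at least $\gamma n$. Then $W\ge\delta$ on $V_i\times V_{i'}$ for all $ii'\in E(R)$.

So $Y_i=Z_i^0=V_i$ is a $(\delta,\eta_0)$-ladder of height $0$. Proposition 7 gives the required embedding, a contradiction. ∎

**Proof of Corollary 4.** The bandwidth theorem [BST] states that for all $r,\Delta,\varepsilon'$ there is $b'>0$ such that, for large $k$, every $k$-vertex graph with minimum degree at least $(1-1/r+\varepsilon')k$ contains every $r$-colourable graph on at most $k$ vertices with maximum degree at most $\Delta$ and bandwidth at most $b'k$.

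Put $M=\lceil4r/\xi\rceil$. Choose a large constant $k$, and then a small $b$. We may assume that $N\ge1/b$, since otherwise the graph $G$ to be embedded has no edges. Theorem 2, applied with $d,1,\varepsilon/2,\xi/4$, gives a $k$-vertex graph $R$ with minimum degree at least $(1-1/r+\varepsilon/2)k$.

Put $\ell=\lfloor(1-\xi/4)N/k\rfloor$. Then $\ell\ge(1-\xi/2)N/k\ge bN$. Cut a bandwidth ordering of $G$ into blocks of $M\ell$ vertices, the last possibly shorter. Fix a proper $r$-colouring, and split each block into at most $M+r$ monochromatic groups of size at most $\ell$.

Contracting the groups gives an $r$-colourable graph $H$ whose maximum degree and bandwidth are at most $3(M+r)$. Moreover,
$$|V(H)|\le\frac{(1+\xi/4)(1-\xi)}{1-\xi/2}\,k+M+r\le k.$$
So $H\subseteq R$. Since $\Delta(G)\le2bN$, Theorem 2 embeds $G$. ∎

**Proof of Corollary 5.** By [DS, Theorem 1.6], a $k$-vertex graph with at least $2h^{2\Delta}k^{2\Delta}$ copies of $K_{4\Delta}$ contains every $h$-vertex graph of maximum degree at most $\Delta$.

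We may assume that $s$ is a positive integer. Put $r=r_q(K_{4\Delta})$, $k=2qr^2h$ and $N=2ks$. For large $h$, Theorem 2 with $\xi=1/2$ and $\varepsilon=1/(2r^2)$ turns a colouring of $K_N$ into a coloured $k$-vertex graph $R$ with minimum degree at least $(1-r^{-2})k$.

A random $r$-tuple of vertices of $R$ spans a $K_r$ with probability at least $1/2$, and it then contains a monochromatic $K_{4\Delta}$. So some colour has at least
$$(k/r)^{4\Delta}/(2q)\ge2h^{2\Delta}k^{2\Delta}$$
copies of $K_{4\Delta}$, and therefore contains $H$. Finally, $\Delta(G)\le\Delta s\le\gamma N$ for large $h$, so Theorem 2 embeds $G$. For $q=2$, use $r\le4^{4\Delta}$. ∎

**The degree condition in Theorem 1 is necessary.** We use the complete bipartite example from [L2]. Let $q=2$ and $\varepsilon\le1/4$. Fix any $\beta\le\min(\varepsilon,1/8)$ and $0<\lambda\le1$, and let $n\to\infty$.

Let $G$ be $K_{d,\lfloor\lambda n\rfloor-d}$, padded with isolated vertices to order $n$. It is $d$-degenerate, and $\Delta(G)\le\lambda n$. In a random colouring of $K_N$, with high probability every $d$ vertices have $(2^{-d}+o(1))N$ common neighbours in each colour. Hence
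$$r_2(G)\ge(2^d\lambda-o(1))n.$$

Map the side of size $d$ to the centre of a star $H$. Map all other vertices to its $\lfloor1/\beta\rfloor+1$ leaves, with fibres of size at most $\beta n$. In a two-coloured graph on $k=\lceil3/\beta\rceil$ vertices with minimum degree at least $3k/4$, each vertex has at least $3k/8\ge1/\beta+1$ neighbours in one colour. Thus
$$\hat r_{2,\varepsilon}(H,w)\,\beta n\le(3+\beta)n.$$

For $d=2$, $\lambda=1$ and $\xi\le1/4$, the transference inequality therefore fails, however small $\beta$ is. For $d\ge3$ and $\lambda=7\cdot2^{-d}$, it fails for every $\xi<1$.
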